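# All coagulation–fragmentation dualities between two-parameter Poisson–Dirichlet distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Goldschmidt and Martin proved a coagulation–fragmentation duality between PD(α,θ) and PD(α,θ+1). We characterize the parameters for which such a duality holds between PD(α,θ) and PD(β,θ+t). The set of possible shifts t does not depend on θ. For α ≤ β it is either {0,1,2,…} or a whole half-line, and it is a half-line exactly when α < β and an explicit Mittag-Leffler-type function is bounded by 1 in modulus. If β−α ≥ 1/2, duality holds for every real t ≥ α−β, which is the full range in which one law can refine the other. This gives new dualities with non-integer and negative shifts, and shows that there are no others.

## 1. Introduction

Let Δ be the set of nonincreasing nonnegative sequences with sum 1, and let Δ₊ consist of those with all terms positive. The law PD(α,θ) on Δ₊ is always taken with 0 ≤ α < 1 and θ > −α. Write ℕ₀ = {0,1,…} and (c)ⱼ = Γ(c+j)/Γ(c).

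Let μ be a law on nonincreasing nonnegative sequences with sum at most 1. The **coagulation operator** $\mathrm{Coag}_\mu$ acts on y ∈ Δ as follows. Draw Q ∼ μ independently of y. Independently give each term of y the label j with probability Qⱼ, and no label with probability 1−ΣQⱼ. Merge terms with the same label, and rank the result. By Kingman's paintbox theorem, these are exactly the operators that merge terms according to an exchangeable partition independent of the input.

A **fragmentation operator** replaces x ∈ Δ₊ by the ranked list of the numbers $x_i\eta_{ik}$, where η₁, η₂, … are random elements of Δ whose joint law may depend on x.

We say that Frag and $\mathrm{Coag}_\mu$ form a **duality** between PD(α,θ) and PD(β,θ+t) if the following statements are equivalent:

- X ∼ PD(α,θ) and, given X, Y ∼ Frag(X).
- Y ∼ PD(β,θ+t) and, given Y, $X\sim\mathrm{Coag}_\mu(Y)$.

We write PD(β,θ+t) → PD(α,θ) for the weaker statement that some $\mathrm{Coag}_\mu$ maps the first law to the second.

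### Previous results

- **t = 0, α < β.** Pitman [11] proved a duality with μ = PD(α/β,θ/β), in which every term is split by an independent PD(β,−α) variable.
- **t = 1, α = β.** Dong, Goldschmidt and Martin [3, Theorem 3.1] proved a duality in which a size-biased term is split by PD(α,1−α). Here Q = (B,0,0,…), with B ∼ Beta((1−α)/α,(θ+α)/α), or B = 1/(θ+1) if α = 0. The case α = 0 is due to Bertoin and Goldschmidt [2]. We call this the DGM duality.
- **t ∈ ℕ₀, α ≤ β.** These cases follow by composition. James, Lee and Ross [9, Theorem 2.8] give an explicit combined duality.

Other extensions [5, 6, 7, 8] obtain wider classes of dualities by leaving the Poisson–Dirichlet family or by letting the coagulation depend on its input. Within the family and with independent coagulation, I know of no earlier example with t ∉ ℕ₀, and of no earlier converse.

### New results

For 0 ≤ α < β < 1 put

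$$a=1/\beta,\qquad \delta=\beta-\alpha,\qquad d=\delta/\beta\in(0,1],$$

and define the entire function

$$\varphi(z)=\varphi_{\alpha,\beta}(z)=\sum_{j\ge0}\frac{(1-\alpha)_j\,\Gamma(d)}{j!\,\Gamma(d+aj)}(-z)^j .$$

This is a normalized three-parameter Mittag-Leffler (Prabhakar) function. Call (α,β) **good** if α < β and |φ(z)| ≤ 1 for all z ≥ 0.

**Theorem 1.** There are sets T(α,β), for 0 ≤ α ≤ β < 1, with the following properties.

1. **Duality.** For each t ∈ T(α,β) there is a fragmentation operator, not depending on θ, which for every θ > −α forms a duality between PD(α,θ) and PD(β,θ+t) with some $\mathrm{Coag}_\mu$.
2. **Converse.** If PD(β,θ+t) → PD(α,θ) for even one θ, then α ≤ β and t ∈ T(α,β). The law μ is unique.
3. **Dichotomy.** If (α,β) is not good, then T(α,β) = ℕ₀. If it is good, then $T(\alpha,\beta)=[t_*,\infty)$ with $\alpha-\beta\le t_*\le0$.
4. **Full range.** If β−α ≥ 1/2, then (α,β) is good and T(α,β) = [α−β,∞).
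5. **The good region.** The pair (α,β) is good if and only if β ≥ 1/2 and α ≤ A(β). Here A is nondecreasing, A(1/2) = 0, β−1/2 ≤ A(β) < β, and A(β) → 1 as β ↑ 1.

The operators are given explicitly in Section 4. The theorem of [3] is the case α = β, t = 1. Part 3 shows that it cannot be interpolated to non-integer t with α = β. By part 5, however, every α admits all shifts t ≥ 0 once β is close enough to 1.

For good pairs with β−α < 1/2, the endpoint $t_*$ is determined by the positivity criterion (Pₜ) of Section 3. I do not have a closed form for that endpoint, or for A.

At (α,β) = (0,1/2) the new operators are especially simple.

**Theorem 2.** For θ > 0 and t ≥ −1/2, the following operators form a duality between PD(0,θ) and PD(1/2,θ+t).

- **Coagulation.** Let Q′, Q″ ∼ PD(0,θ) and B be independent, where B has density proportional to $|2b-1|^{2t}(b(1-b))^{\theta-1}$ on (0,1). Let Q be the ranked union of BQ′ and (1−B)Q″.
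- **Fragmentation.** Let R have density proportional to $|r|^{2t}e^{-r^2/2}$ on ℝ. Let ξᵢ be the increments of a standard Brownian bridge from 0 to R over consecutive intervals of lengths xᵢ. Cut [0,xᵢ] at the points
$$\frac{x_i\,\xi_i^2}{\xi_i^2+x_i(Z_{i1}^2+\dots+Z_{ik}^2)},\qquad k\ge1,$$
where the $Z_{ik}$ are further independent standard normal variables.

When t = −1/2, take B = 1/2 and R = 0.

For example, PD(1/2,1/2), the law of the excursion lengths of a Brownian bridge, coagulates to PD(0,θ) exactly when 0 < θ ≤ 1. The earlier dualities give only θ = 1/2.

## 2. Preliminaries

We use the DGM duality and the following standard facts.

**(F1) Stable representation** [12, 13]. Let 0 < β < 1, and let σ be a subordinator with $Ee^{-u\sigma(\ell)}=e^{-\ell u^\beta}$. Let J be its ranked jumps on [0,1], and put S = σ(1). Then PD(β,θ) is the law of J/S under the probability with density proportional to $S^{-\theta}$, and $ES^{-\theta}=\Gamma(1+\theta/\beta)/\Gamma(1+\theta)$. Define

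$$W(y)=\Big(\Gamma(1-\beta)\lim_{\varepsilon\downarrow0}\varepsilon^\beta\,\#\{k:y_k>\varepsilon\}\Big)^{1/\beta}.$$

Then W(cy) = cW(y), and W(J/S) = 1/S almost surely. Consequently, for θ, θ+t > −β,

$$W(y)^t\,\mathrm{PD}(\beta,\theta)(dy)=m_\theta(t)\,\mathrm{PD}(\beta,\theta+t)(dy),\qquad m_\theta(t)=\frac{\Gamma(1+\theta)\,\Gamma(1+\frac{\theta+t}{\beta})}{\Gamma(1+\frac\theta\beta)\,\Gamma(1+\theta+t)}.\tag{1}$$

**(F2) Correlation functions** [4, Theorem 2.1]. For X ∼ PD(α,θ), N ≥ 1 and f ≥ 0,

$$E\sum_{i_1,\dots,i_N\ \rm distinct}f(X_{i_1},\dots,X_{i_N})=C_N\int_{x_j>0,\ \sum x_j<1}f(x)\Big(1-\sum_jx_j\Big)^{\theta+N\alpha-1}\prod_jx_j^{-1-\alpha}\,dx,$$

where the constant $C_N=C_N(\alpha,\theta)$ is positive.

**(F3) Sampling** [12, Chapter 3]. Sample n indices independently according to X ∼ PD(α,θ). They are all distinct with positive probability. They are all equal with probability $(1-\alpha)_{n-1}/(1+\theta)_{n-1}\asymp n^{-\alpha-\theta}$. The number Kₙ of distinct indices satisfies log Kₙ/log n → α almost surely. Also, $\#\{i:X_i>\varepsilon\}=o(\varepsilon^{-\beta})$ almost surely for every β > α.

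**(F4) Pitman's duality** [11, Theorem 12]. Let α < β. The following constructions give the same law for Y *together with the grouping of its terms*.

- (A) Take X ∼ PD(α,θ) and independent ηᵢ ∼ PD(β,−α). The terms of Y are the $X_i\eta_{ik}$, grouped by i.
- (B) Take independent Y ∼ PD(β,θ) and Q ∼ PD(α/β,θ/β). Group the terms of Y by independent labels drawn from Q, and let X be the ranked group sums.

Pitman states this for a nested pair of partitions of ℕ. The form above follows by taking asymptotic frequencies.

**Lemma 3.**

(a) The relation → is transitive, and dualities can be composed.

(b) If X ∼ PD(α,θ) is obtained by merging terms of Y ∼ PD(β,θ+t) in any manner, then α ≤ β and t ≥ α−β.

(c) At most one μ maps PD(β,θ+t) to PD(α,θ).

*Proof.* (a) Two successive coagulations merge the original terms by an exchangeable partition independent of the input, so they form a coagulation operator. Dualities compose because the reversal of a Markov chain is Markov.

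(b) Couple the samples so that the sample partition from X is coarser than that from Y. In (F3), compare Kₙ, and then compare the probabilities of a single block.

(c) The sample partition $\Pi^X_n$ of {1,…,n} is obtained by merging the blocks of $\Pi^Y_n$ according to an independent sample partition $\Pi^Q$ from Q. Hence $P(\Pi_n^X=\pi)$ equals $P(K_n^Y=n)\,P(\Pi^Q_n=\pi)$ plus terms that involve μ only through the laws of $\Pi^Q_k$ for k < n. Since $P(K_n^Y=n)>0$, induction determines the law of $\Pi^Q$. Kingman's theorem then determines μ. ∎

## 3. The function φ

Let α < β. From now on, W₁, W₂, … are independent copies of W(η), where η ∼ PD(β,−α). By (1), $EW_1^s<\infty$ for s > −δ, and

$$\varphi(z)=\sum_{j\ge0}\frac{(-z)^j}{j!\,EW_1^j}.$$

Termwise integration therefore gives the identity on which the construction rests:

$$E\varphi(zW_1)=e^{-z}.\tag{2}$$

Termwise integration and the binomial series also give, for λ ≥ 0 and $s>\lambda^\beta$, the absolutely convergent integral

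$$\int_0^\infty e^{-s\ell}\ell^{d-1}\varphi(\lambda\ell^a)\,d\ell=\Gamma(d)\,s^{-d}(1+\lambda s^{-a})^{\alpha-1}=\Gamma(d)\,s^{a-1}(s^a+\lambda)^{\alpha-1}.\tag{3}$$

If φ is bounded on [0,∞), the left side is holomorphic for Re s > 0. It then equals the last expression throughout |arg s| < min(π/2,πβ), by analytic continuation.

**Lemma 4.**

(a) The only good pair with β ≤ 1/2 is (0,1/2), for which φ(z) = cos √z.

(b) For each γ ∈ [0,1), no pair sufficiently close to (γ,γ) is good.

(c) If β > 1/2 and π/2 < ω < πβ, then for z > 0,

$$|\varphi(z)|\le\frac{\Gamma(d)\Gamma(a)}{\pi|\cos\omega|^a}\,(z\sin a\omega)^{\alpha-1}.\tag{4}$$

(d) If δ ≥ 1/2, then $y\mapsto\varphi(|y|^{1/\delta})$ is a characteristic function. In particular, (α,β) is good.

*Proof.* (a) Suppose the pair is good, and take λ = 1 in (3). The left side has modulus at most $\Gamma(d)(\operatorname{Re}s)^{-d}$.

If β < 1/2, the right side blows up as $s\to e^{i\pi\beta}$. This point has positive real part, a contradiction.

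If β = 1/2, take s = i+ε. The right side has order $\varepsilon^{\alpha-1}$ and the bound has order $\varepsilon^{2\alpha-1}$, so α = 0. The series then gives φ(z) = cos √z.

(b) For γ = 0, use (a). For γ > 0, as (α,β) → (γ,γ) with α < β, we have Γ(d) → ∞ and

$$\frac{\varphi(z)-1}{\Gamma(d)}\longrightarrow\sum_{j\ge1}\frac{(1-\gamma)_j(-z)^j}{j!\,\Gamma(j/\gamma)}.$$

The limit is nonzero for some z > 0, and for that z we get |φ(z)| → ∞.

(c) Use Hankel's formula $1/\Gamma(c)=(2\pi i)^{-1}\int e^ss^{-c}ds$. Take as contour the rays arg s = ±ω, joined by an arc on which $|s|^a=2z$. Summing under the integral gives

$$\varphi(z)=\frac{\Gamma(d)}{2\pi i}\int e^s s^{a-1}(s^a+z)^{\alpha-1}ds.$$

Since aω < π, the integrand is holomorphic for s ≠ 0 with |arg s| ≤ ω, and it is bounded near 0. So the arc can be shrunk to 0. On the rays, $|s^a+z|\ge z\sin a\omega$, and (4) follows.

(d) First let α = 0, so that δ = β. This case is classical (see [10]). For β = 1/2 the function is cos y. For β > 1/2, the function $\varphi(|y|^a)$ is integrable by (4). Letting s → iv in (3), we find that its Fourier transform at v > 0 is

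$$2\operatorname{Re}\frac{(iv)^{a-1}}{1+(iv)^a}=\frac{2\sin(\pi a/2)\,v^{a-1}}{|1+(iv)^a|^2}\ge0.$$

Fourier inversion proves the claim.

Now let α > 0, so that d < 1. Formula (1), with β and θ both replaced by d, shows that there is a positive random variable V with

$$EV^p=\frac{\Gamma(d)\Gamma(1+p)}{\Gamma(d+pd)},\qquad p\ge0.$$

Let U ∼ Beta(1−α,α) be independent of V, so that $EU^j=(1-\alpha)_j/j!$. Since $\varphi_{0,\delta}(z)=\sum_j(-z)^j/\Gamma(1+j/\delta)$, absolutely convergent termwise integration gives

$$\varphi_{\alpha,\beta}(z)=E\,\varphi_{0,\delta}(zUV^{1/\delta}).$$

Thus $\varphi_{\alpha,\beta}(|y|^{1/\delta})$ is a scale mixture of characteristic functions. ∎

Let (α,β) be good with β > 1/2, and let −δ ≤ t < 0. Consider the condition

$$\int_0^\infty\lambda^{-t-1}\prod_{j=1}^N\varphi(\lambda w_j)\,d\lambda\ge0\qquad\text{for all }N\ge2\text{ and }w_1,\dots,w_N>0.\tag{$\mathrm P_t$}$$

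These integrals converge absolutely. Indeed, 0 < −t < 1−α, so (4) and the Cauchy–Schwarz inequality give

$$\int_0^\infty\lambda^{-t-1}|\varphi(\lambda w_1)\varphi(\lambda w_2)|\,d\lambda\le C(w_1w_2)^{t/2}.\tag{5}$$

By (4) and dominated convergence, they are continuous in t and in the wⱼ.

**Lemma 5.** The set of t ∈ [−δ,0) satisfying (Pₜ) has the form $[t_*,0)$ for some $t_*\in[-\delta,0]$. If δ ≥ 1/2, then $t_*=-\delta$.

*Proof.* Suppose that (Pₜ) holds and t < t′ < 0. Insert an extra factor φ(λsW₁), with s > 0, and take expectations. By (2),

$$\int_0^\infty\lambda^{-t-1}e^{-\lambda s}\prod_j\varphi(\lambda w_j)\,d\lambda\ge0.$$

Integrating against $s^{t'-t-1}ds$ gives the condition for t′. Both uses of Fubini's theorem are justified by (5). Continuity in t now gives the first claim.

If δ ≥ 1/2, then $\prod_j\varphi(w_j|y|^{1/\delta})$ is an integrable characteristic function. Its integral is 2π times the value at 0 of a continuous probability density, so it is nonnegative. The substitution $\lambda=y^{1/\delta}$ gives the condition for t = −δ. ∎

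**Definition of T.** Set

- T(α,β) = ℕ₀ if the pair is not good;
- T(0,1/2) = [−1/2,∞);
- $T(\alpha,\beta)=[t_*,\infty)$ for good pairs with β > 1/2.

Parts 3 and 4 of Theorem 1 then hold by Lemmas 4 and 5. It remains to prove parts 1, 2 and 5 for these sets.

## 4. Construction of the dualities

We change measure in Pitman's duality. Ho, James and Lau [6] do this with a weight that is a function of X, which in general makes Y and Q dependent. We choose a weight that preserves both the law of X and the independence of Y and Q.

**Lemma 6.** Let α < β and t ≥ −δ. Let H be a measurable, symmetric, [0,∞]-valued function of summable positive sequences such that

$$H(cw)=c^tH(w)\quad(c>0),\qquad EH\big((x_iW_i)_i\big)=1\quad(x\in\Delta_+).\tag{6}$$

Let Frag split each xᵢ by ηᵢ, where (ηᵢ) has the law

$$H\big((x_iW(\eta_i))_i\big)\prod_i\mathrm{PD}(\beta,-\alpha)(d\eta_i).\tag{7}$$

Then for every θ > −α,

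$$\mu(dq)=m_\theta(t)\,H\big((q_j^a)_j\big)\,\mathrm{PD}(\alpha/\beta,\theta/\beta)(dq)\tag{8}$$

is a probability measure, and Frag and $\mathrm{Coag}_\mu$ form a duality between PD(α,θ) and PD(β,θ+t).

*Proof.* In (F4), let w list the values of W on the groups. In construction (A), these values are XᵢW(ηᵢ). In construction (B), the strong law of large numbers shows that the group labelled j has value $W(Y)Q_j^a$. Multiply the common law by H(w).

In (A), condition (6) says that E[H(w) | X] = 1. So the new measure is a probability, X still has law PD(α,θ), and the conditional law of (ηᵢ) is (7).

In (B), the weight factorizes as $W(Y)^tH((Q_j^a)_j)$. So Y and Q remain independent, and the conditional law of the labels is unchanged. Since θ+t > −β, formula (1) shows that Y ∼ PD(β,θ+t) and Q ∼ μ. ∎

### Proof of Theorem 1, part 1

**The case t ∈ ℕ₀.** Compose Pitman's duality (omitted if α = β) with t DGM dualities of index β. None of the fragmentation operators involved depends on θ.

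Now let the pair be good. By composing with DGM dualities again, it suffices to treat t ∈ T(α,β) with t < 1 and t ≠ 0. For summable w put

$$\Phi_w(\lambda)=\prod_i\varphi(\lambda w_i),\qquad\lambda\ge0.$$

The product converges independently of the order of its factors, because φ(z) = 1+O(z) near 0. Moreover $|\Phi_w|\le1$. For x ∈ Δ₊, the sequence (xᵢWᵢ) is almost surely summable. By (2) and bounded convergence,

$$E\,\Phi_{(x_iW_i)}(\lambda)=\prod_ie^{-\lambda x_i}=e^{-\lambda}.\tag{9}$$

**The case 0 < t < 1.** Define

$$H(w)=\frac{t}{\Gamma(1-t)}\int_0^\infty\lambda^{-t-1}\big(1-\Phi_w(\lambda)\big)\,d\lambda.$$

This function is nonnegative and homogeneous of degree t. By (9) and Tonelli's theorem it satisfies (6), so Lemma 6 applies.

**The case t < 0, β > 1/2.** Define

$$H(w)=\frac1{\Gamma(-t)}\int_0^\infty\lambda^{-t-1}\Phi_w(\lambda)\,d\lambda.$$

This function is homogeneous of degree t. It is nonnegative by (Pₜ), (5) and dominated convergence. Since t/2 > −δ, we have $E(W_1W_2)^{t/2}<\infty$. Hence (5) justifies Fubini's theorem, and (9) gives (6). Lemma 6 applies again.

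The only remaining case is (α,β) = (0,1/2) with −1/2 ≤ t < 0. It is covered by Theorem 2, which we prove next. ∎

### Proof of Theorem 2

We use the Gaussian description of PD(1/2,0) from [1] and [12, Section 4.5]. If Z₀, Z₁, … are independent standard normal variables, then the points

$$\frac{Z_0^2}{Z_0^2+Z_1^2+\dots+Z_k^2},\qquad k\ge1,$$

cut [0,1] into pieces with ranked lengths η ∼ PD(1/2,0), and W(η) = 2Z₀².

Let t > −1/2. With independent fair signs εᵢ, set

$$H(w)=\frac{E_\varepsilon\big|\sum_i\varepsilon_i\sqrt{w_i/2}\,\big|^{2t}}{E|Z_0|^{2t}}.$$

The series converges almost surely because w is summable. The variables $\xi_i=\varepsilon_i\sqrt{x_iW_i/2}$ are independent N(0,xᵢ), so R = Σξᵢ is standard normal. Thus (6) holds.

The law (7) is obtained by weighting with $|R|^{2t}$. Given R, the ξᵢ are still the increments of a Brownian bridge from 0 to R. This is the stated fragmentation.

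The law (8) is obtained by giving fair signs to the terms of Q ∼ PD(0,2θ) and weighting with $|\sum\varepsilon_jQ_j|^{2t}$. Represent Q by the normalized jumps of a gamma subordinator on [0,2θ], with positive signs for the jumps in [0,θ]. The two sign classes are BQ′ and (1−B)Q″, where B ∼ Beta(θ,θ) and Q′, Q″ ∼ PD(0,θ) are independent. The weight is $|2B-1|^{2t}$. This is the stated coagulation.

Finally, let t ↓ −1/2. Then R → 0 and B → 1/2 in law, and we may couple these variables to converge almost surely.

For the fragmentation, write $\xi_i=\xi_i^0+Rx_i$, where the $\xi_i^0$ are increments of a bridge from 0 to 0. Every fragment converges. The limiting fragments have total mass 1, since $\xi_i^0\ne0$ almost surely. By Scheffé's lemma the output converges in ℓ¹.

For the coagulation, PD(1/2,θ+t) converges to PD(1/2,θ−1/2) in total variation, by (1) and Scheffé's lemma. For a fixed input, label each term by first comparing a uniform variable with B and then sampling from Q′ or Q″ accordingly. Each label is eventually constant, so the output converges in ℓ¹.

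The two joint laws therefore also agree at t = −1/2. ∎

## 5. The converse

Suppose that PD(β,θ+t) → PD(α,θ) by means of Q ∼ μ. By Lemma 3, μ is unique, α ≤ β and t ≥ α−β > −1. If t is an integer, then t ∈ ℕ₀ ⊂ T(α,β). So assume that t is not an integer. In Steps 1–3 we also assume α < β.

In this case ΣQⱼ = 1 almost surely. Otherwise, with positive probability, the unlabelled terms of Y would give X at least of order $\varepsilon^{-\beta}$ terms larger than ε, contradicting (F3).

We assume nothing else about μ. In particular, it need not have a density of the form (8).

### Step 1: a family of necessary inequalities

Fix b ≥ 1. For a polynomial $p(v)=\sum_kp_kv^k$ that is nonnegative on [0,1], put

$$g(y)=\sum_kp_k\big(e^{-(b+k)^ay}-e^{-(b+k+1)^ay}\big).$$

Then $|g(y)|\le Cye^{-y}$. Although g may change sign,

$$Eg(\sigma(\ell))=e^{-b\ell}(1-e^{-\ell})\,p(e^{-\ell})\ge0.\tag{10}$$

Define

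$$G(\lambda)=\int_0^\infty e^{-\lambda y}g(y)\,y^{-1-\alpha}dy,$$

which is holomorphic for Re λ > −1. For the monomial $p(v)=v^k$, writing the difference of exponentials as an integral gives

$$G(\lambda)=a\,\Gamma(1-\alpha)\int_{b+k}^{b+k+1}s^{a-1}(s^a+\lambda)^{\alpha-1}ds.$$

By (3) and linearity, for every p and $0\le\lambda<b^a$,

$$G(\lambda)=\frac{a\,\Gamma(1-\alpha)}{\Gamma(d)}\int_0^\infty p(e^{-\ell})\,\varphi(\lambda\ell^a)\,\rho(d\ell),\qquad\rho(d\ell)=e^{-b\ell}(1-e^{-\ell})\,\ell^{d-2}d\ell.\tag{11}$$

The measure ρ is finite and integrates $|\varphi(\lambda\ell^a)|$. If the pair is good, (11) holds for all λ ≥ 0.

**Lemma 7.** Take N ≥ 1 such polynomials, with associated functions gⱼ and Gⱼ. Let u ≥ 1 and

$$\Psi(\lambda)=(1+\lambda/u)^{-\theta-N\alpha}\prod_{j=1}^NG_j(\lambda).$$

Then

$$\frac1{\Gamma(-t)}\int_0^\infty\lambda^{-t-1}\Big(\Psi(\lambda)-\sum_{0\le k<t}\frac{\Psi^{(k)}(0)}{k!}\lambda^k\Big)d\lambda\ \ge\ 0.\tag{12}$$

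*Proof.* For a summable nonnegative sequence x put

$$F(x)=\sum_{i_1,\dots,i_N\ \rm distinct}\ \prod_{j=1}^Ng_j(x_{i_j})\prod_{i\notin\{i_1,\dots,i_N\}}e^{-ux_i},$$

and let

$$I=\int_0^\infty v^{\theta+t-1}\,EF(vX)\,dv.$$

Even with each gⱼ replaced by |gⱼ|, the sum defining F is at most $C(\sum x_i)^Ne^{-\sum x_i}$. Since θ+t+N > 0, both of the following evaluations of I are absolutely convergent.

First use the fact that X is a coagulation of Y. Given Q, coagulating the jumps J of (F1) produces independent variables σᵢ(Qᵢ), where the σᵢ are copies of σ. The substitution v = rS cancels the weight $S^{-\theta-t}$. By scaling,

$$I=\frac1{ES^{-\theta-t}}\int_0^\infty r^{\theta+t-1}\,EF\big((\sigma_i(r^\beta Q_i))_i\big)\,dr.$$

Given Q, the expectation of each summand of F factorizes, and it is nonnegative by (10). Hence I ≥ 0.

Next use the fact that X ∼ PD(α,θ). Apply (F2), and substitute yⱼ = vxⱼ and y₀ = v(1−Σxⱼ). The Jacobian is $v^N$, so

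$$I=C_N\int_{(0,\infty)^{N+1}}(y_0+\dots+y_N)^t\,y_0^{\theta+N\alpha-1}e^{-uy_0}\prod_{j=1}^Ng_j(y_j)\,y_j^{-1-\alpha}\,dy.$$

Insert, with v = y₀+⋯+y_N, the formula

$$v^t=\frac1{\Gamma(-t)}\int_0^\infty\lambda^{-t-1}\Big(e^{-\lambda v}-\sum_{0\le k<t}\frac{(-\lambda v)^k}{k!}\Big)d\lambda.$$

Its integrand has constant sign, so Fubini's theorem applies. It shows that I equals the left side of (12) times the positive constant $C_N\Gamma(\theta+N\alpha)u^{-\theta-N\alpha}$. ∎

### Step 2: the pair must be good

Suppose that |φ(z₀)| > 1 for some z₀ > 0. By the DGM duality and transitivity, we may increase t by any positive integer. So in this step we may assume that t > 0 and that ⌊t⌋ is even. Then Γ(−t) < 0.

Choose b ≥ 1 with $b^a>z_0$. Near ℓ = 1, the function $\varphi(z_0\ell^a)$ has constant sign and modulus greater than 1. Take a nonzero continuous nonnegative function on [0,1] supported close to 1/e, and approximate it uniformly by a nonnegative polynomial p. By (11), a close enough approximation gives

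$$|G(z_0)|>G(0)>0.$$

Now fix u so large that

$$\psi(\lambda)=(1+\lambda/u)^{-\alpha}\,G(\lambda)/G(0)$$

satisfies |ψ(z₀)| > 1. Apply Lemma 7 with N copies of p, where N is even. Up to a positive factor,

$$\Psi(\lambda)=(1+\lambda/u)^{-\theta}\psi(\lambda)^N,$$

which is nonnegative on [0,∞).

Choose 1 < M₁ < M₂ < |ψ(z₀)|. Since ψ(0) = 1, there is r ∈ (0,1/4) such that |ψ| ≤ M₁ on the complex disc |λ| ≤ 2r. In particular, z₀ > 2r. Cauchy's estimates give

$$|\Psi^{(k)}(0)|/k!\le CM_1^N(2r)^{-k},$$

with C independent of k and N. Split the integral in (12) into three parts.

- On (0,r], the Taylor remainder is $O(M_1^N\lambda^{\lceil t\rceil})$, so it contributes $O(M_1^N)$.
- On (r,∞), the Taylor polynomial has degree less than t, so it contributes $O(M_1^N)$.
- On (r,∞), the nonnegative function Ψ contributes at least $cM_2^N$ from a fixed neighbourhood of z₀, where c > 0 does not depend on N.

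The integral is therefore positive for large even N. Since Γ(−t) < 0, this contradicts (12). So (α,β) is good.

### Step 3: negative shifts

If t > 0, or if (α,β) = (0,1/2), we now have t ∈ T(α,β). By Lemma 4(a), the remaining case is β > 1/2 and −δ ≤ t < 0. We must prove (Pₜ).

Take b = 1 and N ≥ 2, and put

$$K(\ell_1,\dots,\ell_N)=\int_0^\infty\lambda^{-t-1}\prod_j\varphi(\lambda\ell_j^a)\,d\lambda.$$

Substitute (11) into (12), where now Γ(−t) > 0 and the Taylor sum is empty, and let u → ∞. Fubini's theorem and dominated convergence apply by (5). Indeed, $(\ell_1\ell_2)^{at/2}$ is $\rho^{\otimes N}$-integrable, because at/2 ≥ −d/2 and ρ has density of order $\ell^{d-1}$ near 0. We obtain

$$\int K(\ell_1,\dots,\ell_N)\prod_{j=1}^Np^{[j]}(e^{-\ell_j})\,\rho(d\ell_j)\ge0$$

for all polynomials $p^{[1]},\dots,p^{[N]}$ that are nonnegative on [0,1]. By uniform approximation, the same holds for continuous nonnegative functions. Since K is continuous and ρ has a positive density, K ≥ 0 everywhere. This is (Pₜ).

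### Step 4: the case α = β

By Lemma 4(b), choose β′ > α such that (α,β′) is not good. Pitman's duality gives

$$\mathrm{PD}(\beta',\theta+t)\to\mathrm{PD}(\alpha,\theta+t)\to\mathrm{PD}(\alpha,\theta).$$

For non-integer t this contradicts Step 2. Part 2 of Theorem 1 is proved. ∎

## 6. The good region

It remains to prove part 5. Suppose that (α,β) is good, 0 ≤ α′ ≤ α and β ≤ β′ < 1. Part 1 and Pitman's duality give

$$\mathrm{PD}(\beta',\tfrac32)\to\mathrm{PD}(\beta,\tfrac32)\to\mathrm{PD}(\alpha,1)\to\mathrm{PD}(\alpha',1).$$

By part 2, 1/2 ∈ T(α′,β′), so (α′,β′) is good.

For fixed β, the set of good α is closed in [0,β), because φ(z) is continuous in α. By Lemma 4, this set is empty for β < 1/2 and equals {0} for β = 1/2. For β ≥ 1/2 it contains [0,β−1/2] and is bounded away from β. So it is an interval [0,A(β)], where A is nondecreasing and satisfies the stated bounds.

Finally, fix α ∈ [0,1) and let β ↑ 1. Take ω = 5π/8 in (4). The constant there stays bounded, so there is z₁ such that |φ| ≤ 1 on [z₁,∞) for all β close to 1. The series for φ shows that $\varphi(z)\to e^{-z}$ locally uniformly in ℂ. Hence, for β close to 1, we have φ > 0 and φ′ < 0 on [0,z₁]. Since φ(0) = 1, the pair is good. As α was arbitrary, A(β) → 1. This completes the proof of Theorem 1. ∎
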